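\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textit{#1}}}

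\begin{document}

\begin{center}
\large\textbf{A PIECEWISE DETERMINISTIC LIMIT FOR SPATIAL GENE NETWORKS WITH POINT GENES REACTING AT THE SPEED OF DIFFUSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a stochastic gene network on a three dimensional lattice in which each gene is one molecule and occupies one site. The number of diffusing molecules per site is of order one. The genes bind, release and synthesize them as fast as they hop, with bounded synthesis rates and arbitrary feedback. No reversibility, monotonicity or smallness is assumed. We prove convergence, in the supremum norm, to a piecewise deterministic Markov process (PDMP). Its characteristics do not follow the law of mass action. They are averages in the steady state of a single gene immersed in an infinite gas of random walks on $\Z^3$. The main step is to prove that this steady state is unique, although the memory carried by the gas decays at the critical rate $t^{-1/2}$. We also show that it is locally Lipschitz in the concentration, and that time averages satisfy a central limit theorem whose variance obeys the Berg--Purcell bound.
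\end{abstract}

\section{Introduction}

A gene network couples a few molecules, the genes, to many diffusing ones. Hybrid models keep the former random and describe the latter by concentrations, which leads to piecewise deterministic Markov processes (PDMPs). For well stirred networks this reduction was justified in \cite{CDMR}. For spatial models with a single scale, laws of large numbers go back to \cite{AT} and \cite{Blo}.

The multiscale spatial case is less well understood. Debussche and Nguepedja Nankep obtained a deterministic limit in \cite{DN17}, and an infinite dimensional PDMP in \cite{DN20} by giving the discrete species a macroscopic size. Popovic and V\'eber \cite{PV} obtained PDMP limits for localized rare species which interact through a kernel of fixed macroscopic range. Debussche and Huguet \cite{DH} point out that on-site reactions are the natural biological assumption. They treat them for rates linear in the discrete variable and a diverging number of molecules per site, and find a deterministic limit. In all these works a gene interacts with a diverging number of molecules. It therefore sees a concentration, and the limiting rates can be read off from the microscopic ones.

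An actual promoter has molecular size and meets molecules one at a time, at rates close to the diffusion limit. A molecule that it has just released or produced comes back with a probability of order one, and such rebindings have a large effect on gene expression \cite{vZ}. The purpose of this article is to derive the hybrid model in this situation.

The difficulty is that there is no local equilibrium near a gene. The gas is not dilute, so the problem does not reduce to two-body encounters as in \cite{HR}. The dynamics is not reversible, and its steady states are not explicit. A similar difficulty arises for exclusion processes with fast nonreversible boundary dynamics, where special classes of rates are treated in \cite{Eri}. Moreover the gas gives the gene a long memory: in dimension three, the molecules released before time $0$ return at time $t$ at a rate of order $t^{-1/2}$. This is the critical order for chains with infinite memory. Such a chain has a unique stationary law if its variations are square summable \cite{JO}, and may have several if they are in $\ell^{2+\varepsilon}$ \cite{BHS}. At order $n^{-1/2}$, the criteria of \cite{JOP} and \cite{BCJO} require a small constant. For a gene the constant grows with the synthesis rate and is arbitrary.

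We prove that the steady state of a gene in an infinite gas of positive concentration is nevertheless unique (Theorem \ref{cell}). Every gene thus has a well defined regulation function, and no feedback makes it bistable on its own. We deduce that the network converges to a PDMP built from these functions (Theorem \ref{main}). In an elongated cell the limit is a randomly switched reaction-diffusion equation with nonlinear point sources. In a cubic cell it is a randomly switched differential equation. We also show that the precision with which a gene measures a concentration is limited by diffusion, whatever its kinetics. Such limits were proposed by Berg and Purcell \cite{BP}, and have been studied through linearization or closure approximations in \cite{BS,Kai,Oka}.

We borrow the maximal coupling on geometrically growing blocks from \cite{JOP}, and from \cite{BCJO} the idea that runs of infinite mean length force uniqueness. Two further facts remove the smallness condition. First, the remote past acts on the gene only through its mean flux, so the constant is small between two pasts with the same flux. Second, at the critical order a past with a different flux changes the law on each scale by a bounded amount of entropy. Hence a stretch of time which resembles a given steady state tends to grow.

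The article is organized as follows. Section \ref{s2} describes the model, states the theorem on a single gene and defines the limiting process. The convergence theorem is stated in Section \ref{s3} and proved by tightness and identification of the limit. Section \ref{s4} proves the theorem on a single gene.

\section{Modeling and asymptotics}\label{s2}

\subsection{Notation}

There are $m$ diffusing species. A molecule of species $a$ hops to each of its six neighbouring sites at rate $D_a>0$, and $p^a_t(x)$ is its transition probability on $\Z^3$. We usually omit $a$, so that $D$, $p_t$ and $P_t\eta=p_t*\eta$ act componentwise. Let $e_0>0$ be the probability that a walk started next to the origin never visits it. The capacity of a site is
\[
\capa_a=6D_ae_0=\Big(\int_0^\infty p^a_t(0)\,dt\Big)^{-1}.
\]
We write $\jb t=1+t$. The norm of $L^q(\P)$ is $\|\cdot\|_q$, and estimates involving $q$ hold for every $q\ge2$. The notation $O(T^{-\infty})$ means $O(T^{-q})$ for every $q$. Constants $C$ may change from line to line.

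Fourier inversion gives
\begin{equation}\label{ker}
p_t(x)\le C\jb t^{-3/2},\qquad |\partial_tp_t(x)|\le C\jb t^{-5/2},
\end{equation}
and $(1+|x|)^2p_t(x)\le Ct^{-1/2}$ for $t\ge1$. The one dimensional kernel $\bar p_t(x)=e^{-2Dt}I_x(2Dt)$ decreases with $|x|$, and the Bessel recurrence reads $\bar p_t(x-1)-\bar p_t(x+1)=x\bar p_t(x)/(Dt)$. Hence $|p_t(x')-p_t(x)|\le C(1+|x|)p_t(x)/t$ for neighbours $x'\sim x$, and
\begin{equation}\label{grad}
(p_t(x')-p_t(x))^2\le Ct^{-5/2}p_t(x),\qquad t\ge1 .
\end{equation}
For a martingale $M$ with $M_0=0$ and predictable bracket $\mathcal V$, we use the Burkholder--Rosenthal inequality
\begin{equation}\label{BR}
\|\sup|M|\|_q\le C_q\big(\|\mathcal V\|_{q/2}^{1/2}+\|\sup|\Delta M|\|_q\big).
\end{equation}

\begin{lemma}\label{interp}
Let $\Xi(t,y)$ be a random solution of $\partial_t\Xi=D\Delta\Xi$ on $\Z^3$ such that
\[
\big\|\big(|\Xi(t,y)|-A\jb t^{-1/2}\big)_+\big\|_q\le C_q\jb t^{-3/4},\qquad t\ge0,\ |y|\le2 .
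\]
Then $|\Xi(t,y)|\le CA\jb t^{-1/2}+w\jb t^{-2/3}$ for all $t\ge0$ and $|y|\le1$, with $\|w\|_q\le C_q'$.
\end{lemma}

\begin{proof}
For $t\in[n,n+1]$ we have $|\Xi(t,y)|\le|\Xi(n,y)|+C\sum_{|y'|\le2}\int_n^{n+1}|\Xi(r,y')|dr$. Sum the $q$-th moments over $n$, using $\sum_n\jb n^{-q/12}<\infty$ for $q>12$.
\end{proof}

\subsection{A spatial network with point genes}

A \emph{gene} has a finite set $\cS$ of internal states and finitely many reactions. If $n\in\N^m$ counts the free molecules on its site, reaction $r$ is the transition
\[
(\sigma_r,n)\longrightarrow(\sigma_r',n+\gamma_r)\quad\text{at rate }\lambda_r(n).
\]

\begin{assumption}\label{A1}
\textbf{(i)} Each $\lambda_r$ is polynomially bounded, is not identically zero, and vanishes when $n+\gamma_r\notin\N^m$.

\textbf{(ii)} There is $b:\cS\to\N^m$ such that $\lambda_r$ is bounded whenever $\tilde\gamma_r:=\gamma_r+b(\sigma_r')-b(\sigma_r)\neq0$.

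\textbf{(iii)} Some state $\sigma_*$ can be reached from every state along the arrows $\sigma_r\to\sigma'_r$.
\end{assumption}

Here $b(\sigma)$ counts the molecules bound in state $\sigma$. Thus binding and unbinding may follow mass action of any order, while synthesis, degradation and conversion by the gene saturate. The net production rate
\[
\phi(\sigma,n)=\sum_r\tilde\gamma_r\lambda_r(n)\1_{\sigma=\sigma_r}
\]
is bounded.

The cell is the lattice $(\Z/N\Z)\times(\Z/W\Z)^2$, with sites $x=(x^\parallel,x^\perp)$ and volume $V=NW^2$. The vector $\eta_s(x)\in\N^m$ counts the free molecules at $x$ at time $s$. There are $k$ genes, at sites $z_1,\dots,z_k$. Gene $i$ has an internal state $\sigma_i$ and a slowly varying \emph{mode} $\nu_i$ in a finite set, for instance a chromatin state. The transitions are the following.
\begin{itemize}
\item Free molecules hop independently.
\item Gene $i$ performs the reactions of its current mode. In each mode these satisfy Assumption \ref{A1}, with $\cS$ and $b$ independent of the mode.
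\item The mode $\nu_i$ jumps to $\nu'$ at rate $V^{-1}\kappa_i(\nu_i,\nu';\sigma_i,\eta(z_i))$.
\item At each site, finitely many bulk reactions $n\to n+\gamma_r$, $r\in\mathfrak R_C$, occur at rates $V^{-1}\lambda_r(n)$.
\end{itemize}

\begin{assumption}\label{A2}
\textbf{(i)} $W\le N$, and $W^2/N\to\alpha\in(0,\infty]$ as $N\to\infty$. The distances between genes tend to infinity, and $z_i^\parallel/N\to\xi_i\in\T=\R/\Z$.

\textbf{(ii)} The $\kappa_i$ are polynomially bounded. The bulk rates satisfy Assumption \ref{A1}(i), and $\lambda_r(n)\le C(1+|n|)$ if $\gamma_r$ has a positive coordinate.
\end{assumption}

The total number of free and bound molecules is dominated by a linear birth process, so there is no explosion. A gene needs a time of order $V$ to change the concentration, and diffusion along the cell takes a time of order $N^2$. The ratio of these times tends to $\alpha$. The cube $W=N$ has $\alpha=\infty$. We set
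\[
u^N(t,\xi)=W^{-2}\sum_{x^\parallel=\lfloor N\xi\rfloor}\eta_{tV}(x),\qquad \nu^N(t)=(\nu_i(tV))_{i\le k}.
\]

\subsection{Convergence tools}

\subsubsection{One gene in an infinite gas}

On bounded time intervals a gene sees neither the slow transitions nor the other genes. We therefore consider one gene at the origin of $\Z^3$, with hops and gene reactions only. For a state $X=(\sigma,\eta)$, let $Z=(\sigma,\eta(0))$ and
\[
U_X(t)=(P_t\eta(y))_{|y|\le1}.
\]
We consider states with $U_X(t)<\infty$ for all $t$. The process is constructed as follows. Each molecule walks independently until its \emph{arrival}, that is, its first visit to the origin. There are finitely many arrivals in bounded time, see \eqref{hX}. A molecule is \emph{touched} if it has been at the origin. Given the arrivals, the gene and the touched molecules form a Markov chain, which does not explode by Assumption \ref{A1}(ii).

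A bounded source at the origin perturbs $U_X(t)$ by $O(t^{-1/2})$. We therefore define the states with concentration $c\in(0,\infty)^m$ at infinity by
\[
\cK_c(A,R)=\{X:\ |U_X(t)-c|\le A\jb t^{-1/2}\text{ for all }t\ge R\},\qquad \Omega_c=\bigcup_A\cK_c(A,0).
\]
A Poisson field of intensity $c$ satisfies $\|P_t\eta(y)-c\|_q\le C_q\jb t^{-3/4}$, so it lies in $\Omega_c$ by Lemma \ref{interp}.

\begin{theorem}\label{cell}
Let Assumption \ref{A1} hold and let $c\in(0,\infty)^m$.

\textbf{(i)} There are invariant probability measures on $\Omega_c$, and the process $Z$ has the same law under all of them. Its marginal $\pi_c$ has finite moments. For bounded $f$ and all $A,\delta>0$,
\[
\sup_{X\in\cK_c(A,0)}\P_X\Big(\Big|\frac1T\int_0^Tf(Z_s)ds-\pi_c(f)\Big|>\delta\Big)=O(T^{-\infty}).
\]
These bounds are locally uniform in $c$.

\textbf{(ii)} For polynomially bounded $f$, the map $c\mapsto\pi_c(f)$ is locally Lipschitz. The flux $J(c)=\pi_c(\phi)$ satisfies
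\begin{equation}\label{smol}
J_a(c)=\capa_a\,\big(\pi_c(n_a)-c_a\big).
\end{equation}

\textbf{(iii)} For polynomially bounded $f$, in the steady state, $T^{-1/2}\int_0^T(f(Z_s)-\pi_c(f))ds$ converges in law to a centred Gaussian variable with finite variance $\Sigma_c(f)$. Wherever $c\mapsto\pi_c(f)$ is differentiable,
\begin{equation}\label{BPb}
\Sigma_c(f)\ge\sum_a\frac{c_a}{\capa_a}\big(\partial_{c_a}\pi_c(f)\big)^2 .
\end{equation}
\end{theorem}

The proof is given in Section \ref{s4}.

\begin{remark}
By \eqref{smol}, a gene with nonzero flux does not see the Poisson law of mean $c$, so the law of mass action fails. Consider the self-activating gene $G_0+2P\rightleftharpoons G_1$, with $G_\sigma\to G_\sigma+P$ at rate $k_\sigma$. Closing \eqref{smol} with a Poisson law of unknown mean $\bar n$ gives $\capa(\bar n-c)=(k_0K+k_1\bar n^2)/(K+\bar n^2)$, where $K$ is the dissociation constant. This equation may have three solutions. The true flux is single valued.
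\end{remark}

\begin{remark}
For one species, \eqref{BPb} says that an estimate of $c$ from a time average has asymptotic relative variance at least $1/(\capa\,c\,T)$. This is the Berg--Purcell limit, with the constant of a perfect absorber \cite{EW}.
\end{remark}

\subsubsection{The limiting process}

Let $\pi^{i,\nu_i}_c$ and $J^{i,\nu_i}$ be given by Theorem \ref{cell} for gene $i$ in mode $\nu_i$. Put $\psi=\sum_{r\in\mathfrak R_C}\gamma_r\lambda_r$, and let $F(c)$ be the mean of $\psi$ under the product Poisson law of mean $c$. In the limiting process $(u,\nu)$,
\begin{equation}\label{pde}
\partial_tu=\alpha D\,\partial_\xi^2u+\rho[u,\nu],\qquad \rho[u,\nu]=F(u)+\sum_{i=1}^kJ^{i,\nu_i}\big(u(\xi_i)\big)\,\delta_{\xi_i},
\end{equation}
and
\begin{equation}\label{rates}
\nu_i\longrightarrow\nu'\quad\text{at rate}\quad\pi^{i,\nu_i}_{u(\xi_i)}\big(\kappa_i(\nu_i,\nu';\cdot)\big).
\end{equation}
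We understand \eqref{pde} in the mild sense,
\begin{equation}\label{mild}
u(t)=\Gamma_t*u_0+\int_0^t\Gamma_{t-s}*\rho[u(s),\nu(s)]\,ds,
\end{equation}
where $\Gamma_t\le C(1+t^{-1/2})$ is the heat kernel of $\alpha D\partial_\xi^2$ on $\T$. If $\alpha=\infty$ we take $u_0$ constant and $\Gamma_t\equiv1$, so that $\dot u=F(u)+\sum_iJ^{i,\nu_i}(u)$.

\begin{proposition}\label{wp}
Let $u_0\in C(\T;(0,\infty)^m)$ and $T>0$. For every c\`adl\`ag path $\nu$, \eqref{mild} has a unique positive continuous solution $u=\Phi(\nu)$ on $[0,T]$. Its values lie in a compact set $\mathcal C\subset(0,\infty)^m$ independent of $\nu$. The map $\Phi$ is continuous from the Skorohod topology to the uniform one. Given $\nu(0)$, there is a unique law under which $\nu$ has the jump intensities \eqref{rates} with $u=\Phi(\nu)$.
\end{proposition}

\begin{proof}
Since $F$ and $J$ are locally Lipschitz, local existence and uniqueness follow by contraction. The flux is bounded and $F_a(u)\le C(1+|u|)$, so Gronwall's lemma bounds $u$ from above. On bounded sets $F_a(u)\ge-Cu_a$, and $J_a(u)\ge-\capa_au_a$ by \eqref{smol}. The Feynman--Kac formula and Jensen's inequality give
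\[
u_a(t,\xi)\ge\min u_{0,a}\,\exp\Big(-C\int_0^t\Big(1+\sum_i\Gamma_s(\xi-\xi_i)\Big)ds\Big).
\]
This gives global existence and $\mathcal C$. The singular Gronwall lemma gives the continuity of $\Phi$. Finally the intensities are bounded predictable functionals of $\nu$, so they define a unique law \cite{Jac}.
\end{proof}

\section{A piecewise deterministic limit}\label{s3}

\begin{theorem}[Hybrid limit]\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $u_0\in C(\T;(0,\infty)^m)$, with $u_0$ constant if $\alpha=\infty$. Suppose that the coordinates of the $\eta_0(x)$ are independent Poisson variables with means $u_0(x^\parallel/N)$, and that the initial modes and internal states are fixed. Then, for every $T>0$, $(u^N,\nu^N)$ converges to the PDMP \eqref{pde}--\eqref{rates}. More precisely, $\nu^N\Rightarrow\nu$ in the Skorohod space on $[0,T]$, and
\[
\sup_{t\le T}\sup_{\xi\in\T}\big|u^N(t,\xi)-\Phi(\nu^N)(t,\xi)\big|\longrightarrow0\quad\text{in probability.}
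\]
\end{theorem}

We first prove tightness by Duhamel's formula. We then show that a gene sees configurations in $\Omega_c$, where $c$ is the local value of $u^N$, so that Theorem \ref{cell} applies. We conclude by Gronwall's lemma.

\subsection{Tightness}

The transition kernel on the cell is a product $p^N_t(x)=p^\parallel_t(x^\parallel)p^\perp_t(x^\perp)$. Put $K^\parallel_t=W^{-2}p_t^\parallel$ and $K^\perp_t=p^N_t-K^\parallel_t$. Fourier series give
\[
p_t^\parallel\le N^{-1}+C\jb t^{-1/2}e^{-t/CN^2},\qquad|p^\perp_t-W^{-2}|\le C\jb t^{-1}e^{-t/CW^2}.
\]
Since $W\le N\le CW^2$, it follows that
\begin{equation}\label{perp}
|K^\perp_t|\le C\jb t^{-3/2},\qquad\sum_x|K_t^\perp(x)|\le Ce^{-t/CW^2},\qquad\int_0^{TV}p^N_t(0)dt\le C .
\end{equation}
Each $K\in\{p^N,K^\parallel,K^\perp\}$ is a partial sum of the Fourier series of $p^N$. Hence $K_t(0)$ is nonincreasing and at most $p^N_t(0)$, and each of
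\begin{equation}\label{four}
|K_t(x)|,\quad\int_t^\infty|\partial_rK_r(x)|dr,\quad\sum_xK_t(x)^2,\quad D\int_t^\infty\sum_{x}\sum_{x'\sim x}(K_r(x')-K_r(x))^2dr
\end{equation}
is at most $K_t(0)$. Let $\phi_i(s)$ be the net production rate of gene $i$ at time $s$, and put $\varrho_s=V^{-1}\psi(\eta_s)+\sum_i\phi_i(s)\1_{z_i}$.

\begin{lemma}\label{mom}
Uniformly in $N$, $y$, $s\le TV$ and $t\ge0$, we have $\|\eta_s(y)\|_q\le C_q$, and for the three kernels
\begin{equation}\label{duhN}
\Big\|K_t*\eta_s(y)-K_{t+s}*\E\eta_0(y)-\int_0^sK_{t+s-r}*\varrho_r(y)\,dr\Big\|_q\le C_qK_t(0)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Decompose the process $r\mapsto K_{t+s-r}*\eta_r(y)$, writing $\gamma=\tilde\gamma-\Delta b$ for gene reactions. The variable in \eqref{duhN} is the sum of three terms.

The first is the centred Poisson sum $K_{t+s}*(\eta_0-\E\eta_0)(y)$. Its norm is at most $C_qK_t(0)^{1/2}$. The second is $-\sum_i\int_0^sK_{t+s-r}(y-z_i)\,db(\sigma_i(r))$. It is at most $CK_t(0)$, by integration by parts and \eqref{four}. The third is a martingale with jumps at most $CK_t(0)$. If the moments of $\eta$ are bounded, its bracket has $L^{q/2}$ norm at most
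\[
C_qK_t(0)+C\int_0^sK_{t+r}(0)^2dr+C_qV^{-1}\int_0^s\sum_xK_{t+r}(x)^2dr\le C_qK_t(0).
\]
The three contributions come from hops, genes and bulk reactions. So \eqref{duhN} follows from \eqref{BR} and the moment bound.

For the moment bound take $K=p^N$ and $t=0$. Discard the bulk reactions with $\gamma_r\le0$, whose contribution is nonpositive. The other bulk rates grow at most linearly, so the finite quantity $M(s)=\sup_{r\le s,\,y}\|\eta_r(y)\|_q$ satisfies
\[
M(s)\le C_q+CV^{-1}\int_0^sM(r)dr+C_q(1+M(s))^{1/2}.
\]
We conclude by Gronwall's lemma.
\end{proof}

\step{The continuous component.} Let $\rho^N_t=\sum_x\varrho_{tV}(x)\delta_{x^\parallel/N}$. Its total variation norm has bounded moments. With $\omega_l=2DV(1-\cos(2\pi l/N))$, define
\[
v^N(t,\xi)=\sum_{-N/2<l\le N/2}e^{2\pi il\xi}\,v^N_l(t),\qquad v_l^N(t)=\int_0^te^{-\omega_l(t-s)}\hat\rho^N_s(l)\,ds .
\]
We have $\omega_l\ge l^2/C$, and $\omega_l\to4\pi^2\alpha Dl^2$ for $l\ne0$. By H\"older's inequality,
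\begin{equation}\label{modes}
\sup_{t\le T}|v^N_l(t)|\le\omega_l^{-3/4}\Big(\int_0^T\|\rho^N_s\|_{TV}^4ds\Big)^{1/4},\qquad l\neq0 .
\end{equation}
This is summable in $l$, uniformly in $N$. For fixed $l$, either $\omega_l\to\infty$ and $v_l^N\to0$, or $\frac d{dt}v^N_l$ is bounded in $L^4(\P\otimes dt)$. Hence $(v^N)$ is tight in $C([0,T]\times\T)$.

Apply \eqref{duhN} to $K^\parallel$ with $t=0$. The right side is $C_q/W$, the integral is $v^N$, and the initial term converges uniformly to $\Gamma_t*u_0$. Take a union bound over the $N$ sections and over the times $s\in V^{-1}\N$; their number is polynomial in $W$. Between two such times the number of transitions has bounded moments, and each transition changes $u^N$ by $O(W^{-2})$. Therefore
\begin{equation}\label{close}
\sup_{t\le T}\|u^N(t)-\Gamma_t*u_0-v^N(t)\|_\infty\longrightarrow0\quad\text{in probability.}
\end{equation}
In particular $u^N$ is asymptotically equicontinuous in $(t,\xi)$.

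\step{The discrete component.} The jump intensities of $\nu^N$ have bounded second moments. A jump within time $h$ of a stopping time thus has probability at most $C\sqrt h$, and $(\nu^N)$ is tight by Aldous' criterion.

\subsection{Identification of the limit}

We regard a site without a gene as carrying a gene with one state and no reaction. For such a gene $\pi_c$ is the Poisson law. Let $f$ be a polynomially bounded function of the mode, the internal state and the occupation of a site $z$, and let $f^z_s$ be its value at time $s$. Put $c^z_s=u^N(s/V,z^\parallel/N)$. Let $\pi^z_s$ be the law $\pi_c$ of the gene at $z$ in its current mode, with $c=c^z_s$.

\begin{lemma}\label{repl}
Let $\chi\ge0$ be continuous with compact support in $(0,\infty)^m$. Then
\[
\E\sup_{t\le T}\Big|V^{-1}\int_0^{tV}\chi(c^z_s)\big(f^z_s-\pi^z_s(f)\big)ds\Big|\longrightarrow0,
\]
uniformly over the sites $z$ which carry a gene or are at distance at least $\sqrt W$ from all genes.
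\end{lemma}

\begin{proof}
By the moment bounds we may take $f$ bounded. Cut time into blocks of fixed length $\ell$. With probability tending to one, on a given block the mode is constant and $c^z$ varies by $o(1)$. So it suffices to prove
\begin{equation}\label{block}
\lim_{\ell\to\infty}\limsup_{N\to\infty}\sup_{s,z}\E\Big[\chi(c^z_s)\Big|\frac1\ell\int_s^{s+\ell}f^z_rdr-\pi^z_s(f)\Big|\Big]=0 .
\end{equation}
Take any sequence $(s,z)=(s_N,z_N)$. Along a subsequence, the state seen from $z$ at time $s$, the mode and $c_s^z$ converge in law to some $(X,\nu,c)$, with $X=(\sigma,\eta)$.

Fix $t$ and $y$. By equicontinuity, $K^\parallel_t*\eta_s(z+y)-c^z_s\to0$ in probability. So $P_t\eta(y)-c$ is the limit in law of $K^\perp_t*\eta_s(z+y)$. Apply \eqref{duhN} to $K^\perp$. The initial term vanishes. By \eqref{perp}, the genes contribute at most $C\jb t^{-1/2}$, and the bulk contributes $O(W^2/V)=o(1)$ in $L^q$. Thus $P_t\eta-c$ satisfies the hypothesis of Lemma \ref{interp}, and $X\in\cK_c(A,0)$ for a random $A$ with $\E A\le C$. The constant does not depend on the sequence.

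Consider next the evolution on $[s,s+\ell]$. With probability tending to one, no mode changes and no bulk reaction occurs in a fixed box around $z$. The mean number of molecules present or created at each site is bounded. So the probability that a molecule starting outside a large box reaches $z$ is small, uniformly in $N$. The process at $z$ therefore converges to the process $Z$ started from $X$, and the expectation in \eqref{block} converges to
\[
\E\Big[\chi(c)\,\E_X\Big|\frac1\ell\int_0^\ell f(Z_r)dr-\pi_c(f)\Big|\Big].
\]
By Theorem \ref{cell}(i) this tends to zero as $\ell\to\infty$, uniformly over the possible limits.
\end{proof}

\subsection{Conclusion}

Let $\mathcal C'\subset(0,\infty)^m$ be a compact neighbourhood of $\mathcal C$. Take $\chi=1$ on $\mathcal C'$, and let $\tau_N$ be the first time at which $u^N$ takes a value outside $\mathcal C'$. Apply Lemma \ref{repl} to $\phi$ at the genes and to $\psi$ in the bulk. For each $l$ it gives
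\[
\sup_{t\le T\wedge\tau_N}\Big|\int_0^t\big(\hat\rho^N_s(l)-\hat\rho[u^N(s),\nu^N(s)](l)\big)ds\Big|\longrightarrow0\quad\text{in probability.}
\]
Integrate by parts in the modes where $\omega_l$ stays bounded. Use \eqref{modes}, which holds for both sources, for the other modes and for large $l$. By \eqref{close}, $(u^N,\nu^N)$ then satisfies \eqref{mild} on $[0,T\wedge\tau_N]$ up to an error tending to zero uniformly in probability. Since $F$ and $J$ are Lipschitz on $\mathcal C'$, the singular Gronwall lemma shows that $u^N-\Phi(\nu^N)\to0$ uniformly on this interval. As $\Phi(\nu^N)$ stays in $\mathcal C$, we get $\P(\tau_N\le T)\to0$. This proves the second assertion of the theorem.

Now apply Lemma \ref{repl} to the $\kappa_i$. The compensators of the jumps of $\nu^N$ differ by $o(1)$ in $L^1$ from the integrals of \eqref{rates} with $u=\Phi(\nu^N)$. These integrals are bounded continuous functionals of $\nu^N$. The martingale problem thus passes to the limit, and every limit point of $(\nu^N)$ has the intensities \eqref{rates}. Proposition \ref{wp} identifies its law. \hfill$\blacksquare$

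\section{Ergodicity of a gene in an infinite gas}\label{s4}

We prove Theorem \ref{cell}. Constants are uniform for $c$ in a compact subset of $(0,\infty)^m$, except in the proof of Proposition \ref{uniq}, where $c$ is fixed. In formulas for $U$, the symbol $p_t$ stands for $(p_t(y))_{|y|\le1}$.

\subsection{A priori estimates}

\begin{lemma}\label{duh}
If $|U_{X_0}(r)|\le A$ for all $r\ge s$, then for all $t\ge0$
\begin{equation}\label{D}
U_{X_s}(t)=U_{X_0}(s+t)+\int_0^sp_{t+r}\,\phi(Z_{s-r})\,dr+\Xi_s(t),\qquad|\Xi_s(t)|\le w_s\jb t^{-2/3},
\end{equation}
where $\|w_s\|_q\le C(q,A)$.
\end{lemma}

\begin{proof}
The semigroup property gives $P_t\eta(y)\le CP_{t+r}\eta(0)$ for $|y|\le2$ and $1\le r\le2$. Fix a species, $t\ge1$ and $|y|\le2$, and put $\Upsilon_r=P_{s+t-r}\eta_r(y)$ for $r\le s$. Then $\Upsilon_0\le CA$ and
\begin{equation}\label{dec}
\Upsilon_r=\Upsilon_0+\int_0^rp_{s+t-r'}(y)\phi(Z_{r'})dr'-\int_0^rp_{s+t-r'}(y)\,db(\sigma_{r'})+M_r ,
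\end{equation}
where $M$ is the local martingale of the hops and of the reactions with $\tilde\gamma\ne0$. By \eqref{ker}, the first integral is bounded. The second integral, after integration by parts, and the jumps of $M$ are $O(t^{-3/2})$. By \eqref{grad}, the bracket of $M$ is at most $C\int_0^s(s+t-r)^{-5/2}(1+\Upsilon_r)dr$. So \eqref{BR} gives
\[
\|\sup|M|\|_q\le C_qt^{-3/4}\big(1+\|\sup\Upsilon\|_q\big)^{1/2}.
\]
After localization this bounds $\|\sup\Upsilon\|_q$, and then $\|\Xi_s(t,y)\|_q\le C(q,A)\jb t^{-3/4}$. The last bound extends to $t\le1$ because $P_t\eta_s(y)\le CP_2\eta_s(0)$. Lemma \ref{interp} concludes.
\end{proof}

Choose $C_0$ such that $p_t\sup|\phi|\le\frac12C_0\jb t^{-3/2}$. The integral in \eqref{D} is then at most $C_0(\jb t^{-1/2}-\jb{s+t}^{-1/2})$. Hence, if $X_0\in\cK_c(A,R)$ with $A\ge C_0$,
\begin{equation}\label{reg}
|U_{X_s}(t)-c|\le A\jb t^{-1/2}+w_s\jb t^{-2/3},\qquad s\ge R,\ t\ge0 .
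\end{equation}

Let $\mu$ be invariant on $\Omega_c$, and extend the stationary process to negative times. Apply the lemma from time $-s$. Since $\sup_{r\ge s}|U_{X_{-s}}(r)-c|\to0$ in probability, Fatou's lemma gives
\begin{equation}\label{stat}
U_{X_0}(t)=c+\int_0^\infty p_{t+r}\,\phi(Z_{-r})dr+\Xi(t),\qquad|\Xi(t)|\le w\jb t^{-2/3},\quad\|w\|_q\le C_q .
\end{equation}
So \eqref{reg} holds under $\P_\mu$ with $A=C_0$, and $Z_0$ has uniformly bounded moments. The decomposition \eqref{dec} also holds for $t=0$, and under $\P_\mu$ its last two terms are centred. Taking expectations and letting $s\to\infty$ gives
\begin{equation}\label{mean}
\E_\mu\eta_0(0)=c+\E_\mu\phi(Z_0)/\capa .
\end{equation}

For $j=\E_\mu\phi(Z_0)$ we put $U_*(t)=c+j\int_t^\infty p_r\,dr$. Formula \eqref{D} remains true with $U-U_*$ in place of $U$ and $\phi-j$ in place of $\phi$. Integration by parts and \eqref{ker} show that
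\begin{equation}\label{parts}
\begin{gathered}
\text{if }\ \Big|\int_{s-r}^s(\phi(Z_{r'})-j)dr'\Big|\le\delta r+R\ \text{ for all }r\le s,\text{ then}\\
\Big|\int_0^sp_{t+r}\,(\phi(Z_{s-r})-j)dr\Big|\le C\delta\jb t^{-1/2}+CR\jb t^{-3/2}.
\end{gathered}
\end{equation}
The same holds for the infinite past in \eqref{stat}.

\begin{lemma}\label{comp}
Let $c_n\to c$, $T_n\to\infty$ and $X^n\in\cK_{c_n}(A,\sqrt{T_n})$. There is an invariant probability $\mu$ on $\Omega_c$ such that, along a subsequence,
\[
\frac1{T_n}\int_0^{T_n}\E_{X^n}\Psi(Z_{s+\cdot})\,ds\longrightarrow\E_\mu\Psi(Z)
\]
for every bounded measurable function $\Psi$ of the path on a bounded interval.
\end{lemma}

\begin{proof}
Since $p_t(x)\ge t^{-3/2}/C$ for $t\geq1$ and $|x|^2\le t$, the bound $\sup_t|U_X(t)|\le A'$ implies $\sum_{|x|\le L}|\eta(x)|\le CA'L^3$ for $L\ge1$. On the set of such states, remote molecules therefore contribute uniformly little to $U_X(t)$, and are uniformly unlikely to enter a given bounded space-time window. So this set is compact in the product topology. On it $U_X(t)$ is continuous in $X$, and the law of the process in a bounded window is continuous in total variation.

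By \eqref{reg}, $X_s\in\cK_{c_n}(A',0)$ with probability at least $1-C/A'$ for $s\ge\sqrt{T_n}$. The Krylov--Bogoliubov argument now applies, and the limit satisfies $\mu(\cK_c(A',0))\ge1-C/A'$.
\end{proof}

\subsection{Coupling}

The untouched molecules act on the gene only through their arrival times. We couple these times and leave the positions hidden.

\step{The arrival process.} Let $\theta_x$ be the hitting time of the origin from $x\ne0$, and $h_x$ its defective density. Then $h_x(t)\le D\sum_{e\sim0}p_t(x-e)\le C\jb t^{-3/2}$ and $\P(\theta_x=\infty)\ge e_0$. By symmetry of the killed walk, the mean arrival rate from the state $X$ is
\begin{equation}\label{hX}
h_X=\sum_{x\ne0}\eta(x)h_x=\cL U_X,\qquad\cL U(t)=D\sum_{e\sim0}\Big(U(t,e)-\int_0^th_e(r)U(t-r,0)dr\Big).
\end{equation}
For constants, $\cL c=\capa c+O(|c|\jb t^{-1/2})$. If $|U(r)|\le R\jb r^{-1/2}$ on $[0,t]$ and $|U(r)|\le\delta\jb r^{-1/2}$ on $[t/2,t]$, splitting the integral at $t/2$ gives
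\begin{equation}\label{Lb}
|\cL U(t)|\le C\delta\jb t^{-1/2}+CR\jb t^{-1}.
\end{equation}

Let $\cN_t$ be the number of arrivals up to $t$. Label the molecules outside the origin by $i$. When the labels are observed, the intensity of the arrivals of a given species is
\[
\sum_i\frac{h_i(t)\1_{\theta_i\ge t}}{\P(\theta_i\ge t)}=h_X(t)+\sum_i\frac{h_i(t)}{\P(\theta_i\ge t)}\big(\P(\theta_i<t)-\1_{\theta_i<t}\big).
\]
The terms of the last sum are independent and centred. So the intensity $\Lambda_X$ of the unlabelled arrivals, in their own filtration, satisfies
\begin{equation}\label{int}
|\Lambda_X(t)-h_X(t)|\le Ct^{-3/2}(\cN_{t-}+\E\cN_t),\qquad\E|\Lambda_X(t)-h_X(t)|^2\le Ct^{-3}\E\cN_t .
\end{equation}
We choose a version for which the first bound holds on every path.

We use two consequences of the likelihood formula for point processes \cite{Jac}. Let $Q,Q'$ have intensities $\Lambda,\Lambda'$, and put $\mathcal I=\sum_a\int(\Lambda_a-\Lambda'_a)^2/\Lambda'_a\,dt$. The relative entropy of $Q$ with respect to $Q'$ is at most $\E_Q\mathcal I$, and so is $\|Q-Q'\|_{TV}^2$. If $\mathcal I\le\kappa$ surely, then $\E_{Q'}(dQ/dQ')^2\le e^\kappa$.

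\step{One attempt.} Given $R$, let $t_0$ be the power of two in $[R^4,2R^4)$. Let $T\ge t_0$ be a power of two, let $H\ge T$ and $\delta\le\delta_0$, and let $U_*$ be any function. We denote by $\cG$ the set of states such that
\begin{align}
|U_X(t)-c|&\le R\jb t^{-1/2}\ \text{ on }[0,H],\tag{G1}\\
|U_X(t)-U_*(t)|&\le\delta_0\jb t^{-1/2}\ \text{ on }[R,T],\quad\text{and}\ \le\delta\jb t^{-1/2}\ \text{ on }[\sqrt T,T].\tag{G2}
\end{align}
For two copies $X_s,Y_s$ of the process, $Z$ and $Z'$ are their values at the origin.

\begin{lemma}\label{att}
There are $\delta_0,R_0,C_1>0$ such that the following holds for $R\ge R_0$. Let $X,Y\in\cG$; if $T=t_0$, only (G1) is required. There is a coupling of $\P_X$ and $\P_Y$ which either succeeds, or fails at an integer time $\tau\le T$, with these properties.

\textbf{(i)} Given the past at a failure, the copies continue with laws $\P_{X_\tau}$ and $\P_{Y_\tau}$.

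\textbf{(ii)} $\P(\mathrm{success})\ge\exp(-R^{C})T^{-1/8}$. If $T\ge\exp(R^{C_1})$, then
\[
\E[\tau;\,\mathrm{failure}]\le CT(\delta+T^{-1/8})\,\P(\mathrm{success}).
\]

\textbf{(iii)} On success $Z=Z'$ on $[t_0,T]$. For every set $B$ of paths on $[T,H]$,
\[
\P(Z\in B\mid\mathrm{success})\le CT^{-1/8}+C_R(H/T)^{C_R}\,\P(Z'\in B\mid\mathrm{success})^{1/2}.
\]
Only the constants $C_R$ depend on $R$.
\end{lemma}

\begin{proof}
By (G1) and \eqref{Lb}, for $R_0$ large and $t\in[t_0/2,H]$, all components of $h_X(t)$ and $h_Y(t)$ lie in $[1/C,C]$, and $\E\cN_t\le Ct$. As $\cN_t$ is a sum of independent indicators, there is $C_2$ such that
\begin{equation}\label{cher}
\P(\cN_t>C_2t\text{ for some }t\in[L,H])\le Ce^{-L},\qquad t_0\le L\le H .
\end{equation}

\emph{The reset.} Up to time $t_0$ the copies are independent. Consider one of them. For each reaction choose $n^r$ with $\lambda_r(n^r)>0$, and put $n_0=\max|n^r|+|\cS|\max|\gamma_r|$. Let $E$ be the event that by time $t_0$ at least $n_0$ molecules of each species arrive, that $\cN_{t_0}\le C_2t_0$, and that none arrives in $[t_0-1/t_0,t_0]$. Then $\P(E)\ge1/2$ for $R_0$ large.

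Given arrivals in $E$, consider the following scenario. Until $t_0-1/t_0$, no touched molecule moves and no reaction occurs. The gene is then led to $\sigma_*$, the occupation of the origin being set to $n^r$ before each reaction $r$ by hops to and from a neighbour. Finally all touched molecules are carried to the site $(t_0^2,0,0)$ before time $t_0$. This takes at most $Ct_0^3$ transitions, each of rate at least $1/C$, while the total rate is at most $t_0^C$. The scenario thus has probability at least $\varpi=\exp(-R^C)$. Thinning it with an independent coin, we obtain an event, the \emph{reset}, whose probability given the arrivals is exactly $\varpi\1_E$.

After a reset we call the touched molecules \emph{parked}. There are at most $Ct_0$ of them. The probability that one of them first returns to the origin after time $t\ge t_0$ is at most
\begin{equation}\label{park}
Ct_0\min\big(t_0^{-2},\jb{t-t_0}^{-1/2}\big)\le Ct^{-1/4}.
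\end{equation}
The attempt fails at $\tau=t_0$ unless both copies reset.

\emph{The blocks.} After two resets we treat the blocks $[L,2L]$, $L=t_0,2t_0,\dots,T/2$, in turn. In each block we couple maximally the laws of the arrivals of the two copies, each conditioned on its own earlier arrivals. We then run the gene and the touched molecules of each copy. If the arrivals agree, we use the same transitions for the gene and for the unparked touched molecules, until a parked molecule returns. The attempt fails at $\tau=2L$ if the arrivals differ or a parked molecule returns. It succeeds if no block fails, and then $Z=Z'$ on $[t_0,T]$.

When the attempt ends, we complete each copy by sampling from its law conditioned on its own revealed data. At every stage, the new data of a copy are drawn from their conditional law given its own earlier data. By optional stopping the marginals are $\P_X$ and $\P_Y$, and the Markov property gives (i).

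\emph{Proof of (ii).} Condition on the two resets. The law of each arrival process then has density at most $2$ with respect to the original one. Let $a_L$ be the probability that there is no failure up to time $L$, so that $a_{t_0}=1$. On the block $[L,2L]$, compare both conditional laws with the Poisson process of intensity $h_X$. Their distance in total variation is at most $C\|h_X-h_Y\|_{L^2[L,2L]}$, plus a random term whose mean is $O(L^{-1/2})$ by \eqref{int}.

Put $\delta_L=\delta$ if $L\ge2\sqrt T$, and $\delta_L=\delta_0$ otherwise. By \eqref{Lb}, \eqref{park} and $R\le L^{1/4}$,
\[
a_L-a_{2L}\le C_3\delta_La_L+C_3L^{-1/4},
\]
where $C_3$ depends on neither $R$ nor $\delta_0$. Choose $\delta_0$ and $R_0$ so that $C_3\delta_0$ and $C_3t_0^{-1/8}$ are at most $1/100$. By induction,
\[
a_L\ge L^{-1/8},\qquad a_L-a_{2L}\le C_3(\delta_L+L^{-1/8})a_L,\qquad a_{2L}\ge2^{-1/8}a_L .
\]
So the unconditional probability of success is at least $\varpi^2T^{-1/8}/4$. Moreover
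\[
\sum_L2L(a_L-a_{2L})\le Ca_T\sum_LL\,(T/L)^{1/8}(\delta_L+L^{-1/8})\le Ca_TT(\delta+T^{-1/8}).
\]
A failure of the resets contributes at most $t_0$ to $\E[\tau;\mathrm{failure}]$. This is at most $T^{7/8}\P(\mathrm{success})$ if $T\ge\exp(R^{C_1})$ with $C_1$ large.

\emph{Proof of (iii).} Condition on the data revealed by a successful attempt. Let $\tilde Z,\tilde Z'$ be the continuations after $T$ with the parked molecules deleted. They are obtained from the respective later arrivals by the same Markov kernel.

Let $\mathcal E$ be the set of continuations of the arrivals along which the first copy has $\cN_t\le C_2t$ on $[T,H]$. As long as this bound holds, the second copy has $\cN_t\le2C_2t$ along the same continuation. By \eqref{int} and \eqref{Lb}, the two intensities are then bounded below and differ by at most $CRt^{-1/2}$. Apply the second moment bound to the law whose intensity is $\Lambda_X$ until the bound on $\cN_t$ is violated and $\Lambda_Y$ afterwards. The Cauchy--Schwarz inequality gives, conditionally,
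\[
\P(\tilde Z\in B,\ \mathcal E)\le(H/T)^{CR^2}\,\P(\tilde Z'\in B)^{1/2}.
\]
With probability at least $e_0^{Ct_0}$, independently of $\tilde Z'$, no parked molecule of the second copy ever returns. So $\P(\tilde Z'\in B)\le C_R\P(Z'\in B)$.

Now average over the data. By \eqref{cher} and \eqref{park}, the probability given success that $\mathcal E$ fails or that $Z\ne\tilde Z$ is at most $CT^{-1/4}/a_T\le CT^{-1/8}$.
\end{proof}

\begin{proposition}\label{coup}
Let $R\ge R_0$ and $T\ge\exp(R^{C_1})$. For two copies with arbitrary initial laws and an integer $\ell\ge1$, put
\[
\varepsilon=\frac{CT}\ell(\delta+T^{-1/8})+\frac1\ell\int_0^\ell\big(\P(X_s\notin\cG)+\P(Y_s\notin\cG)\big)ds .
\]

\textbf{(i)} The laws of $Z$ and $Z'$ on $[\ell+t_0,T]$ are within $\varepsilon$ in total variation.

\textbf{(ii)} For every set $B$ of paths on $[\ell+T,H]$,
\[
\P(Z\in B)\le\varepsilon+CT^{-1/8}+C_R(H/T)^{C_R}\,\P(Z'\in B)^{1/2}.
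\]
\end{proposition}

\begin{proof}
Shift the integer grid by a uniform variable in $[0,1]$. Run the copies independently until both are in $\cG$ at a grid time, and make an attempt. Repeat after each failure. Let $\zeta$ be the starting time of the successful attempt.

At most one attempt succeeds. Summing Lemma \ref{att}(ii) over the attempts, we see that the failed ones have mean total length at most $CT(\delta+T^{-1/8})$. If $\zeta\ge\ell$, each grid time in $[0,\ell)$ is covered by a failed attempt or finds one copy outside $\cG$. Hence $\P(\zeta\ge\ell)\le\varepsilon$. Both claims now follow from Lemma \ref{att}(iii), the second with Jensen's inequality.
\end{proof}

\subsection{Uniqueness of the steady state}

Condition (G2) can hold for both copies only if their mean fluxes are close. To compare two steady states, we show that one of them must contain very long stretches resembling the other.

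\begin{proposition}\label{uniq}
All ergodic invariant measures on $\Omega_c$ give $Z_0$ the same law $\pi_c$.
\end{proposition}

\begin{proof}
Let $\mu,\mu'$ be ergodic, and let $j$ and $U_*$ be associated with $\mu$. Put $\varepsilon_0=1/100$, and take $\delta_1>0$ with $C\delta_1\le\delta_0/4$ for the constant in \eqref{parts}. Call a time $s$ \emph{bad} if
\[
\Big|\int_{s-r}^s(\phi(Z_{r'})-j)dr'\Big|>\delta_1r+R_1\quad\text{for some }r\le s .
\]
By the ergodic theorem we can fix $R_1$ so that this event has $\P_\mu$-probability less than $\varepsilon_0/4$, even when all $r>0$ are allowed. Let $\beta_L(Z)$ be the proportion of bad times in $[0,L]$. For $L$ a power of two, define the regular and the typical states at scale $L$ by
\[
\cR_L=\cK_c\big(C_0+2-L^{-1/20},\sqrt L\big),\qquad\cT_L=\{X\in\cR_L:\ \E_X\beta_L\le\varepsilon_0\}.
\]
For $t\ge\sqrt L$ we have $\jb t^{-2/3}\le L^{-1/12}\jb t^{-1/2}$. So \eqref{reg} and \eqref{stat} give
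\begin{equation}\label{RL}
\sup_{X\in\cR_L,\ s\ge\sqrt L}\P_X(X_s\notin\cR_{8L})=O(L^{-\infty}),\qquad\mu'(\cR_L^c)=O(L^{-\infty}).
\end{equation}

Let $B(L,n)$ be the event that $\frac1n\sum_{i=1}^n\beta_L(Z_{iL+\cdot})\le\varepsilon_0/2$. By the ergodic theorem, $\P_\mu$-almost surely it holds for all $n\ge1$ once $L$ is large. The variables $\beta_L(Z_{iL+\cdot})-\E_{X_{iL}}\beta_L$ are bounded martingale differences. So for any initial law, Azuma's inequality gives
\begin{equation}\label{azu}
\P\big(B(L,n),\ X_{iL}\in\cR_L\setminus\cT_L\text{ for }1\le i\le n\big)\le e^{-n\varepsilon_0^2/8}.
\end{equation}

\emph{Step 1: a typical state follows $\mu$ beyond its own scale.} Fix $M>2$, and let $B_L$ be sets of paths on $[2L,ML]$ with $\P_\mu(B_L)\to1$. We claim that for large $L$
\begin{equation}\label{ext}
\P_X(B_L)\ge1/2\quad\text{for all }X\in\cT_L .
\end{equation}
Use Proposition \ref{coup} with $Y_0$ of law $\mu$, $\ell=L$, $T=\vartheta L$, $H=ML$ and $\delta=\delta_0$. Here $\vartheta$ is a small fixed power of two. For $s\ge\varepsilon_0L$ and $t\le T$,
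\[
|U_X(s+t)-U_*(s+t)|\le C(\varepsilon_0L)^{-1/2}\le\tfrac14\delta_0\jb t^{-1/2}.
\]
If $s$ is not bad, \eqref{D} and \eqref{parts} then give
\[
|U_{X_s}(t)-U_*(t)|\le\tfrac12\delta_0\jb t^{-1/2}+(CR_1+w_s)\jb t^{-2/3},\qquad t\le T .
\]
Together with \eqref{reg}, this shows that $\P(X_s\notin\cG)\le\P(s\text{ is bad})+\varepsilon_0$ for a large $R$ independent of $L$. In the same way \eqref{stat} gives $\mu(\cG^c)\le2\varepsilon_0$. Hence $\varepsilon\le C\vartheta+5\varepsilon_0\le1/4$. Since $R$ and $H/T$ are fixed, Proposition \ref{coup}(ii) applied to $B_L^c$ gives $\P_X(B_L^c)\le1/4+o(1)$.

\emph{Step 2: growth.} Fix $n$ with $e^{-n\varepsilon_0^2/8}\le1/8$. Apply \eqref{ext} to $B(8L,n)$, and use \eqref{RL} and \eqref{azu}. For large $L$ and all $X\in\cT_L$ we obtain
\begin{equation}\label{grow}
\P_X\big(X_{8iL}\in\cT_{8L}\text{ for some }1\le i\le n\big)\ge1/4 .
\end{equation}

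\emph{Step 3: $\mu'(\cT_L)>0$ for large $L$.} Take $R\ge R_0$ such that both measures charge $\cK_c(R,0)$. Choose $Y$ in this set with $\P_Y(B(L,L))\to1$. Apply Lemma \ref{att} with $T=t_0$ and $H=2L^2$, taking $Y$ as the first copy and any $X\in\cK_c(R,0)$ as the second. The probability of success is bounded below independently of $L$ and $X$. So for $R$ large, part (iii) gives $\P_X(B(L,L))\ge L^{-C_R}$ for large $L$, after increasing $C_R$.

Thus $\P_{\mu'}(B(L,L))$ decays at most polynomially. If $\mu'(\cT_L)$ vanished along a sequence of scales, this probability would be $O(L^{-\infty})$ along it, by \eqref{RL} and \eqref{azu}.

\emph{Step 4: conclusion.} Fix a large $L_0$, put $q_0=\mu'(\cT_{L_0})>0$, and let $L_*\in8^{\N}L_0$. Under $\P_{\mu'}$, start a \emph{climb} at the first integer time at which the state is in $\cT_{L_0}$. From $\cT_L$, the climb proceeds to $\cT_{8L}$ at the first of the times in \eqref{grow}. If there is none, it fails after time $8nL$, and we wait for the next visit to $\cT_{L_0}$ to start again. It succeeds on reaching $\cT_{L_*}$.

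A climb that fails at scale $L$ has lasted at most $16nL$. By \eqref{grow}, the probability of reaching scale $L=8^{-i}L_*$ is at most $4^i$ times the probability of success. At most one climb succeeds, so the mean total length of the failed ones is at most
\[
16nL_*\sum_{i\ge1}8^{-i}4^i=16nL_* .
\]
Let $\zeta$ be the starting time of the successful climb. Counting the integers $s<\ell$ with $X_s\in\cT_{L_0}$ gives $q_0\ell\le\ell\,\P(\zeta<\ell)+16nL_*$. Thus $\P(\zeta<\ell)\ge q_0/2$ for $\ell=\lceil32nL_*/q_0\rceil$.

Let $f$ be bounded and $\delta>0$. Apply \eqref{ext} at the end of the successful climb, to the time average of $f(Z)$ on $[2L_*,3L_*]$. With $\P_{\mu'}$-probability at least $q_0/4$, the interval $[0,CL_*]$ contains an interval of length $L_*$ on which the average of $f(Z)$ is within $\delta$ of $\E_\mu f(Z_0)$. Neither $q_0$ nor $C$ depends on $L_*$. By the ergodic theorem, all such averages converge uniformly to $\E_{\mu'}f(Z_0)$ as $L_*\to\infty$. The two means are therefore equal.
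\end{proof}

\begin{corollary}\label{conc}
For bounded $f$, the map $c\mapsto\pi_c(f)$ is continuous. For $A\ge C_0$ and $\delta>0$, uniformly in $R$, $X\in\cK_c(A,R)$ and $s\ge R$,
\[
\P_X\Big(\Big|\int_s^{s+r}(f(Z_{r'})-\pi_c(f))dr'\Big|>\delta r\Big)=O(r^{-\infty}).
\]
The same holds under any invariant measure on $\Omega_c$.
\end{corollary}

\begin{proof}
Let $\bar f_T$ be the average of $f(Z)$ on $[0,T]$. By ergodic decomposition, $\E_\mu|\bar f_\ell-\pi_c(f)|\to0$ as $\ell\to\infty$ for every invariant $\mu$ on $\Omega_c$. Lemma \ref{comp} with $\Psi=|\bar f_\ell-\pi_c(f)|$ then shows that $\E_{X^n}|\bar f_{T_n}-\pi_c(f)|\to0$ for all sequences as in that lemma. Given $c_n\to c$, take $X^n\in\cK_{c_n}(A,0)$, with $A$ large, and $T_n$ so large that $\E_{X^n}|\bar f_{T_n}-\pi_{c_n}(f)|\to0$. This proves continuity. It follows that $\E_X\bar f_T\to\pi_c(f)$ uniformly in $c$ and $X\in\cK_c(A+1,\sqrt T)$.

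Cut $[s,s+r]$ into $\lceil\sqrt r\rceil$ blocks of equal length $T$. By \eqref{reg}, outside an event of probability $O(r^{-\infty})$ they all start in $\cK_c(A+1,\sqrt T)$. The conditional means of the block averages are then within $\delta/2$ of $\pi_c(f)$, and Azuma's inequality concludes.
\end{proof}

\subsection{Fluctuations and dependence on the concentration}

From now on $j=J(c)$, and $\mu$ is invariant on $\Omega_c$.

\begin{lemma}\label{mix}
Let $\delta=\delta(T)\le\delta_0$. Suppose that for all invariant measures on $\Omega_c$,
\begin{equation}\label{hyp}
\mu\big(|U_X(t)-U_*(t)|>\delta\jb t^{-1/2}\text{ for some }t\ge\sqrt T\big)=O(T^{-\infty}).
\end{equation}
Let $(\log T)^{-4}\le\vartheta\le1/2$, and let $\mu'$ be invariant on $\Omega_c$. For $X$ outside a set of $\mu$-measure $O(T^{-\infty})$, the laws of $Z$ on $[\vartheta T,T]$ under $\P_X$ and $\P_{\mu'}$ are within
\[
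\varepsilon_T=C\big(\delta+(\log T)^{-10}\big)/\vartheta
\]
in total variation.
\end{lemma}

\begin{proof}
We may round $T$ up to a power of two. Apply Proposition \ref{coup}(i) with $H=T$, $R=(\log T)^{1/C_1}$ and $\ell=\lfloor\vartheta T/2\rfloor$. Let $\mathcal B$ be the set in \eqref{hyp}. By \eqref{RL}, stationarity and Markov's inequality, outside a set of measure $O(T^{-\infty})$ we have $X\in\cR_T$ and $\int_0^T\P_X(X_s\in\mathcal B)ds\le1$. This takes care of (G2) on $[\sqrt T,T]$.

Let $s\ge T^{3/4}$, and let $\delta_1$ be as in the proof of Proposition \ref{uniq}. Apply Corollary \ref{conc} with $\delta_1/2$ to the intervals $[s-r,s]$, for integers $\sqrt R\le r\le s-\sqrt T$. The initial interval $[0,\sqrt T]$ contributes $o(s)$. So outside probability $O(R^{-\infty})$, the hypothesis of \eqref{parts} holds with the bound $\delta_1r+C\sqrt R$, and $w_s\le R^{1/12}$. For $t\le\sqrt T$ we also have $|U_X(s+t)-U_*(s+t)|\le CT^{-1/8}\jb t^{-1/2}$. By \eqref{D} and \eqref{reg}, $X_s$ then satisfies (G1), and (G2) on $[R,\sqrt T]$.

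The same argument with \eqref{stat} gives $\mu'(\cG^c)=O(R^{-\infty})$. Hence
\[
\varepsilon\le C(\delta+T^{-1/8})/\vartheta+CT^{3/4}/\ell+O(R^{-\infty})\le\varepsilon_T.\qedhere
\]
\end{proof}

By Corollary \ref{conc}, \eqref{stat} and \eqref{parts}, condition \eqref{hyp} holds for every fixed $\delta>0$. The lemma shows that the stationary process $Z$ is mixing and that its law does not depend on $\mu$. With Lemma \ref{comp}, Corollary \ref{conc} and \eqref{mean}, this proves Theorem \ref{cell}(i) and \eqref{smol}.

\step{The central limit theorem.} We use a doubling argument in the manner of Ibragimov \cite{Ibr}, twice. Let $f$ be polynomially bounded and put $S_T=\int_0^T(f(Z_s)-\pi_c(f))ds$, under $\P_\mu$. Let $S=S_T-S_{\vartheta T}$. Outside the exceptional set of Lemma \ref{mix}, H\"older's inequality gives
\[
|\E_XS|\le(2\varepsilon_T)^{1-1/q}\big(\E_X|S|^q+\E_\mu|S|^q\big)^{1/q}.
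\]
On that set we use $\|S\|_{2q}\le C_qT$. For large $T$, therefore,
\begin{equation}\label{ibr}
\big\|\E[S_T-S_{\vartheta T}\mid X_0]\big\|_q\le C\varepsilon_T^{1/2}\,\|S_{(1-\vartheta)T}\|_q+1 .
\end{equation}

First take $\vartheta=1/2$ and $\delta$ fixed but arbitrarily small. Split $S_{MT}$ into $M$ blocks of length $T$. From each block subtract its conditional mean given the past up to a time $T$ before its start. The odd blocks and the even blocks then form two sequences of martingale differences. Burkholder's inequality and \eqref{ibr} give, as $T\to\infty$,
\[
\|S_{MT}\|_q\le\big(C_q\sqrt M+M\,o(1)\big)\|S_T\|_q+M .
\]
Choosing $M$ large and iterating, we get $\|S_T\|_q\le C_qT^{2/3}$. For $f=\phi$, it follows that $\sup_r\jb r^{-5/6}|\int_{-r}^0(\phi(Z_{r'})-j)dr'|$ has bounded moments. Integrating by parts in \eqref{stat}, we obtain under $\mu$
\begin{equation}\label{fine}
|U_X(t)-U_*(t)|\le w\jb t^{-2/3}\quad\text{for all }t,\qquad\|w\|_q\le C_q .
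\end{equation}

So \eqref{hyp} holds with $\delta=T^{-1/20}$. Now take $\vartheta=(\log T)^{-4}$, and put $v(T)=1\vee\sup_{t\le T}\|S_t\|_2/\sqrt t$. By \eqref{ibr},
\begin{equation}\label{MW}
\|\E[S_T\mid X_0]\|_2\le Cv(T)\sqrt T\,(\log T)^{-2}.
\end{equation}
Since $\|S_{2t}\|_2^2\le2\|S_t\|_2^2+2\|S_t\|_2\|\E[S_t\mid X_0]\|_2$, we find
\[
v(2T)^2\le v(T)^2\big(1+C(\log T)^{-2}\big).
\]
The product of these factors over dyadic $T$ converges. Hence, uniformly in $c$,
\begin{equation}\label{var}
\|S_T\|_2\le C\sqrt T .
\end{equation}
The theorem of Maxwell and Woodroofe \cite{MW} concerns the partial sums $S_n$ of a centred, square integrable, stationary ergodic sequence with past $\mathcal F_0$. If $\sum_nn^{-3/2}\|\E[S_n|\mathcal F_0]\|_2<\infty$, then $\E S_n^2/n$ converges to a finite $\Sigma$, and $S_n/\sqrt n$ converges in law to the centred Gaussian law of variance $\Sigma$. The condition holds by \eqref{MW}, and this proves the first part of (iii).

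\step{Lipschitz continuity.} Let $c'\neq c$ be close to $c$. Let $\mu'$ be invariant on $\Omega_{c'}$, with mean profile $U'_*$. Fix $\delta$ small and then $R$ large. Choose a power of two $T$ with $\delta/20\le\sqrt T|c-c'|\le\delta/10$. Since $J$ is continuous, for $|c-c'|$ small we have $T\ge\exp(R^{C_1})$ and
\[
|U'_*(t)-U_*(t)|\le|c-c'|+C|J(c)-J(c')|\jb t^{-1/2}\le\tfrac12\delta\jb t^{-1/2},\qquad t\le T .
\]
By \eqref{fine}, both $\mu$ and $\mu'$ give probability at least $0.9$ to the set $\cG$ defined by $c$, $U_*$ and $H=T$. Proposition \ref{coup}(i), with $\ell=T/4$, shows that the two laws of $Z$ on $[T/2,T]$ are within $1/2$ in total variation.

By \eqref{var}, under each law the average of $f(Z)$ on this interval is within $C/\sqrt T$ of its mean with probability at least $0.9$. These two events must intersect. Hence $|\pi_c(f)-\pi_{c'}(f)|\le2C/\sqrt T\le C'|c-c'|$, which completes the proof of (ii).

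\step{The Berg--Purcell bound.} Fix $d\in\R^m$ and put $\kappa=\sum_a\capa_ad_a^2/c_a$. Let $T\to\infty$ along powers of two, with
\[
c'=c+d/T,\quad H=T^2,\quad\ell=\lfloor T^{3/2}\rfloor,\quad R=(\log T)^{1/C_1},\quad\delta=\delta_0 .
\]
Couple the stationary processes for $c$ and $c'$ as in Proposition \ref{coup}, but start attempts only from states $X,Y$ for which $|U_X-U_*|$ and $|U_Y-U'_*|$ are at most $R^{1/12}\jb t^{-2/3}$. Such states are in $\cG$. By \eqref{fine}, we still have $\P(\zeta<\ell)\to1$. Since $J$ is Lipschitz, \eqref{hX} gives on $[T,H]$
\[
h_X(t)=\capa c+O(Rt^{-1/2}),\qquad h_Y(t)-h_X(t)=\capa d/T+O(Rt^{-2/3}).
\]
Therefore $\sum_a\int_T^H(h^a_Y-h^a_X)^2/h^a_X\,dt\to\kappa$.

Given success, the conditional laws of the arrivals on $[T,H]$ are on average within $CT^{-1/2}/a_T=o(1)$ of the Poisson laws with these intensities, by \eqref{int}. Parked molecules return with probability $o(1)$. So the two laws of $Z$ on $[\ell+T,H]$ are within $o(1)$, in total variation, of laws $Q,Q'$ satisfying
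\[
\E_Q(dQ'/dQ-1)^2\le e^\kappa-1+o(1).
\]

Consider $S=H^{-1/2}\int_{\ell+T}^H(f(Z_s)-\pi_c(f))ds$. For the concentration $c$, it is centred and its second moment tends to $\Sigma_c(f)$. For $c'$, its mean tends to $d\cdot\nabla\pi_c(f)$ and its second moment is bounded, by \eqref{var}. Truncating $S$ at $\pm M$ thus changes both means by $O(1/M)$. Apply the Cauchy--Schwarz inequality under $Q$ to the truncated variable, and let $T\to\infty$ and then $M\to\infty$. We obtain
\[
\big(d\cdot\nabla\pi_c(f)\big)^2\le(e^\kappa-1)\,\Sigma_c(f).
\]
Taking $d_a=\epsilon\,c_a\,\partial_{c_a}\pi_c(f)/\capa_a$ and letting $\epsilon\to0$ gives \eqref{BPb}. This ends the proof of Theorem \ref{cell}. \hfill$\blacksquare$

\begin{thebibliography}{CDMR12}

\bibitem[AT80]{AT} L.~Arnold and M.~Theodosopulu. Deterministic limit of the stochastic model of chemical reactions with diffusion. \emph{Adv. Appl. Probab.}, 12:367--379, 1980.

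\bibitem[BCJ\"O23]{BCJO} N.~Berger, D.~Conache, A.~Johansson and A.~\"Oberg. Doeblin measures: uniqueness and mixing properties. arXiv:2303.13891, 2023.

\bibitem[BHS18]{BHS} N.~Berger, C.~Hoffman and V.~Sidoravicius. Non-uniqueness for specifications in $\ell^{2+\epsilon}$. \emph{Ergodic Theory Dynam. Systems}, 38:1342--1352, 2018.

\bibitem[Blo92]{Blo} D.~Blount. Law of large numbers in the supremum norm for a chemical reaction with diffusion. \emph{Ann. Appl. Probab.}, 2:131--141, 1992.

\bibitem[BP77]{BP} H.~C. Berg and E.~M. Purcell. Physics of chemoreception. \emph{Biophys. J.}, 20:193--219, 1977.

\bibitem[BS05]{BS} W.~Bialek and S.~Setayeshgar. Physical limits to biochemical signaling. \emph{Proc. Natl. Acad. Sci. USA}, 102:10040--10045, 2005.

\bibitem[CDMR12]{CDMR} A.~Crudu, A.~Debussche, A.~Muller and O.~Radulescu. Convergence of stochastic gene networks to hybrid piecewise deterministic processes. \emph{Ann. Appl. Probab.}, 22:1822--1859, 2012.

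\bibitem[DH26]{DH} A.~Debussche and B.~Huguet. Law of large numbers for stochastic multiscale spatial gene networks. arXiv:2603.29446, 2026.

\bibitem[DN17]{DN17} A.~Debussche and M.~J. Nguepedja Nankep. A law of large numbers in the supremum norm for a multiscale stochastic spatial gene network. arXiv:1711.06010, 2017.

\bibitem[DN20]{DN20} A.~Debussche and M.~J. Nguepedja Nankep. A piecewise deterministic limit for a multiscale stochastic spatial gene network. arXiv:2007.04819, 2020.

\bibitem[Eri17]{Eri} C.~Erignoux. Hydrodynamic limit of boundary driven exclusion processes with nonreversible boundary dynamics. arXiv:1712.04877, 2017.

\bibitem[EW08]{EW} R.~G. Endres and N.~S. Wingreen. Accuracy of direct gradient sensing by single cells. \emph{Proc. Natl. Acad. Sci. USA}, 105:15749--15754, 2008.

\bibitem[HR07]{HR} A.~Hammond and F.~Rezakhanlou. The kinetic limit of a system of coagulating Brownian particles. \emph{Arch. Ration. Mech. Anal.}, 185:1--67, 2007.

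\bibitem[Ibr75]{Ibr} I.~A. Ibragimov. A note on the central limit theorem for dependent random variables. \emph{Theory Probab. Appl.}, 20:135--141, 1975.

\bibitem[Jac75]{Jac} J.~Jacod. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Z. Wahrsch. Verw. Gebiete}, 31:235--253, 1975.

\bibitem[J\"O03]{JO} A.~Johansson and A.~\"Oberg. Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.}, 10:587--601, 2003.

\bibitem[J\"OP12]{JOP} A.~Johansson, A.~\"Oberg and M.~Pollicott. Unique Bernoulli $g$-measures. \emph{J. Eur. Math. Soc.}, 14:1599--1615, 2012.

\bibitem[KRP$^+$14]{Kai} K.~Kaizu, W.~de Ronde, J.~Paijmans, K.~Takahashi, F.~Tostevin and P.~R. ten Wolde. The Berg--Purcell limit revisited. \emph{Biophys. J.}, 106:976--985, 2014.

\bibitem[MW00]{MW} M.~Maxwell and M.~Woodroofe. Central limit theorems for additive functionals of Markov chains. \emph{Ann. Probab.}, 28:713--724, 2000.

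\bibitem[Oka17]{Oka} T.~Okada. Ligand-concentration sensitivity of a multi-state receptor. arXiv:1706.08346, 2017.

\bibitem[PV20]{PV} L.~Popovic and A.~V\'eber. A spatial measure-valued model for chemical reaction networks in heterogeneous systems. arXiv:2008.12373, 2020.

\bibitem[ZMTW06]{vZ} J.~S. van Zon, M.~J. Morelli, S.~T\u{a}nase-Nicola and P.~R. ten Wolde. Diffusion of transcription factors can drastically enhance the noise in gene expression. \emph{Biophys. J.}, 91:4350--4367, 2006.

\end{thebibliography}

\end{document}
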